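\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{application}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fr}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
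\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}

\title{The Ekedahl-Oort type of Albanese varieties of Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pries and Weir decomposed the $p$-torsion of the Jacobian of the Hermitian curve of degree $p^n+1$ into factors indexed by the orbits of doubling on $\ZZ/(2^n+1)$. This curve is a Deligne-Lusztig variety of dimension one.

We extend their theorem to all dimensions. For every connected reductive group over a finite field, we determine the $p$-divisible group, and hence the Ekedahl-Oort type, of the Albanese variety of every compactified Deligne-Lusztig variety. The essential case is the variety of maximal linear subspaces of a Hermitian hypersurface of dimension $2d-1$. For every $d$, the indecomposable factors are exactly those of the Hermitian curve, and their multiplicities are traces of products of two explicit $d\times d$ matrices.
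\end{abstract}

\section{Introduction}

Let $k=\overline{\FF}_p$. The $p$-torsion group scheme of an abelian variety $A$ over $k$ is classified by the action of Frobenius $F$ and Verschiebung $V$ on $H^1_{\rm dR}(A)$. When this group scheme is self-dual, the same information is recorded by its Ekedahl-Oort type. Inseparable isogenies can change this type, so it cannot be read from a zeta function.

For a Jacobian, one can compute with the de Rham cohomology of the curve. For the Albanese variety of a variety $Y$ of higher dimension there is no such direct method, because $H^1_{\rm dR}(\Alb Y)$ can be a proper subspace of $H^1_{\rm dR}(Y)$.

This paper solves the problem for Deligne-Lusztig varieties. We first describe the varieties that matter most and the known case of dimension one. We then state the results and compare them with the literature.

\subsection{Hermitian hypersurfaces and their Fano varieties} \label{Sfano}

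Fix $q=p^n$ and $d\geq 1$, and write $N=2d+1$. Consider the form $\beta(x,y)=\sum x_iy_i^q$ on $k^N$ and the Hermitian hypersurface
\[X=X_{q,d}:\quad x_1^{q+1}+\cdots+x_N^{q+1}=0\]
in $\PP^{N-1}$. Its {\it Fano variety} $Y=Y_{q,d}$ parametrizes the subspaces $U\subset k^N$ of dimension $d$ with $\beta(U,U)=0$. These are the $(d-1)$-planes in $X$. The finite unitary group $G={\rm U}_N(q)$ acts on $X$ and on $Y$. When $d=1$, both are isomorphic to the Hermitian curve $X_q$.

We use the following facts from \cite{Ch}: the scheme $Y$ is smooth, projective and irreducible of dimension $d$, and its first Betti number is
\begin{equation} \label{Ebetti}
b_1(Y)=q(q^{2d}-1)/(q+1).
\end{equation}
The Betti numbers are also computed in \cite{Mu}. The variety $Y$ is a generalized Deligne-Lusztig variety for $G$. For $q=p$, such varieties are the components of the supersingular loci studied in \cite{VW}. Let $A_{q,d}=\Alb(Y_{q,d})$.

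\subsection{A result of Pries and Weir}

An {\it orbit} means an orbit $\sigma$ of multiplication by $2$ on $\ZZ/(2^n+1)-\{0\}$. For $t\in\sigma$, let $\epsilon_r(t)\in\{0,1\}$ be the parity of the representative of $t/2^r$ in $\{1,\ldots,2^n\}$. Let $W=W(k)$, and define the Dieudonn\'e module
\[M(\sigma)=\bigoplus_{t\in\sigma}Wb_t,\qquad Fb_t=p^{\epsilon_0(t)}b_{t/2},\qquad V=pF^{-1}.\]
Its reduction modulo $p$ is the indecomposable self-dual module $\DD(\sigma)$ of \cite[Section 5.2]{PW}. The main theorem of \cite{PW} says that the distinct indecomposable factors of the Dieudonn\'e module of $\Jac(X_q)[p]$ are the modules $\DD(\sigma)$, and it gives their multiplicities.

\subsection{Main results}

Let $c(j)$ be the coefficient of $u^j$ in $(1+u+\cdots+u^{p-1})^N$. Define two $d\times d$ matrices
\[P_0=\big(c(pi-j)\big)_{1\leq i,j\leq d},\qquad P_1=\big(c(pi+j-N)\big)_{1\leq i,j\leq d}.\]
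Given an orbit $\sigma$, choose $t\in\sigma$, write $\epsilon_r=\epsilon_r(t)$, and set
\[m_d(\sigma)=\tr\big(P_{|\epsilon_0-\epsilon_1|}\,P_{|\epsilon_1-\epsilon_2|}\cdots P_{|\epsilon_{n-1}-\epsilon_n|}\big).\]

\begin{theorem} \label{Tmain}
For all $p$, $n$ and $d$, the Dieudonn\'e module of the $p$-divisible group of $A_{q,d}$ is isomorphic to
\[\bigoplus_\sigma M(\sigma)^{m_d(\sigma)},\]
and every $m_d(\sigma)$ is positive. In particular, the Dieudonn\'e module of $A_{q,d}[p]$ is $\bigoplus_\sigma\DD(\sigma)^{m_d(\sigma)}$.
\end{theorem}

For $d=1$, the matrices are the numbers $P_0=p(p+1)/2$ and $P_1=p(p-1)/2$, and the last sentence is the theorem of Pries and Weir. Their list of factors is thus independent of the dimension as well as of $p$. The Ekedahl-Oort type is written out in Corollary \ref{Ceo}.

The second result says that no other Deligne-Lusztig variety produces anything new.

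\begin{theorem} \label{Tall}
Let $Z$ be a connected component of the standard smooth compactification of a Deligne-Lusztig variety of a connected reductive group over a finite field of characteristic $p$. Then there is an isogeny of degree prime to $p$ from $\Alb(Z)$ to a product, possibly empty, of varieties $A_{q,d}$.
\end{theorem}

Theorem \ref{Tdl} gives a combinatorial rule for the factors of this product. The Suzuki and Ree groups do not come from reductive groups over finite fields, and we do not treat them.

\subsection{Applications}

In Section \ref{Sapp} we compute the $a$-number of $A_{q,d}$ and the ranks of all powers of its Cartier operator. We also decompose $A_{q,d}$, up to isomorphism, into indecomposable abelian varieties. For example, the largest number of elliptic curves that split off as direct factors is $0$ for $n$ even and $\tr(P_1^n)$ for $n$ odd.

\subsection{Earlier work}

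The extensions of \cite{PW} in the literature known to us concern curves. Pries and Ulmer treat all Fermat curves \cite{PU}, Schmidt studies abelian covers of the line with three branch points \cite{Sc}, and \cite{MPW} contains partial results for Suzuki curves.

In higher dimension, the rational cohomology of Deligne-Lusztig varieties is studied in \cite{Lu,DMR,Mu}. The closest work is that of Cheng \cite{Ch}, who relates $A_{q,d}$ to the cycles on $X$ by a purely inseparable isogeny, in analogy with the theorem of Clemens and Griffiths on cubic threefolds. These results concern the isogeny class, and they leave the $p$-torsion undetermined.

For $d=1$, the action of $G$ on crystalline cohomology was analyzed by Haastert and Jantzen \cite{HJ} and by Dummigan \cite{Du95,Du99}. Following Dummigan, we use eigenvectors of the diagonal torus. The exponents in Section \ref{Slattice} are those of a graduated order in the sense of Plesken \cite{Pl}. Sorting monomials by their digit sums is familiar from the modular representations of ${\rm GL}_N$, as in \cite{BS}, and the operators $\theta_r$ in Section \ref{Slower} go back to Raynaud \cite{Ra}.

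\subsection{Outline of paper}

Section \ref{Sback} has background, examples and digit formulae. In Section \ref{Scoh} we compare the cohomology of $Y$ with that of $X$ and of the Hermitian curves in $Y$. Section \ref{Slattice} estimates the matrix coefficients of $G$. Both theorems are proved in Section \ref{Smain}, and Section \ref{Sapp} has the applications.

\section{Notation and background} \label{Sback}

\subsection{Albanese varieties}

Let $K=W[1/p]$, with valuation $v$, and let $[u]\in W$ be the Teichm\"uller lift of $u\in k$. We write $H^i(\cdot)$ for crystalline cohomology over $W$. Dieudonn\'e modules are contravariant, so the module of $A[p^\infty]$ is $H^1(A)$ and that of $A[p]$ is $H^1(A)/p=H^1_{\rm dR}(A)$. The kernel of $F$ on the latter is $H^0(A,\Omega^1)$.

If $Z$ is a smooth projective variety, then $H^1(\Alb Z)=H^1(Z)$ by \cite[II.3.11.2]{Il}. By a theorem of Igusa \cite{Ig}, the pullback $H^0(\Alb Z,\Omega^1)\to H^0(Z,\Omega^1)$ is injective.

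A subspace of $k^N$ is {\it rational} if it is defined over $\FF_{q^2}$, and {\it isotropic} if $\beta$ vanishes on it. For real $x$, let $\fr{x}$ be its fractional part and let $x_+=\max(x,0)$.

\subsection{Examples and overview}

Let $\EE$ be the Dieudonn\'e ring modulo $p$. Take $p=2$ and $d=2$, so that $Y$ is the surface of lines on a threefold. Then
\[P_0=\begin{pmatrix}5&1\\10&10\end{pmatrix},\qquad P_1=\begin{pmatrix}0&0\\1&5\end{pmatrix},\]
and Theorem \ref{Tmain} gives the following table. The first row is the Fermat cubic threefold.
\[\begin{array}{|c|c|l|}
\hline
q&\dim A_{q,2}&\text{Dieudonn\'e module of }A_{q,2}[2]\\
\hline
2&5&(\EE/\EE(F+V))^{5}\\
4&102&(\EE/\EE(F^2+V^2))^{51}\\
8&1820&(\EE/\EE(F^3+V^3))^{565}\oplus(\EE/\EE(F+V))^{125}\\
\hline
\end{array}\]

The proof runs as follows. The universal plane identifies $H^1(Y)$ with a lattice in $H^{2d-1}(X)\otimes K$, and we must find this lattice. In general it is not $H^{2d-1}(X)$, which can have $2d$ non-zero Hodge numbers. Nor is it always the smallest Dieudonn\'e module containing $H^{2d-1}(X)$; see Remark \ref{Rhull}. We show that a class lies in $H^1(Y)$ exactly when it is integral on each of a finite set of Hermitian curves in $Y$. These curves form one $G$-orbit, so the lattice is controlled by the valuations of the matrix coefficients of $G$.

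\subsection{Some $p$-adic formulae}

Let $\cI$ be the set of $a\in\{1,\ldots,q\}^N$ such that $q+1$ divides $\sum a_i$. It has $(q^N-q)/(q+1)=b_1(Y)$ elements. We view $\cI$ inside $(\ZZ/(q+1))^N$, so that multiplication by $p$ permutes it. The {\it type} of $a$ is the sequence of integers
\[h_r(a)=\sum_{i=1}^N\fr{\frac{p^ra_i}{q+1}}\in\{1,\ldots,N-1\},\qquad r\geq0.\]
It satisfies $h_r(pa)=h_{r+1}(a)$ and
\begin{equation} \label{Eanti}
h_{r+n}=N-h_r.
\end{equation}
A type is {\it balanced} if all its terms lie in $\{d,d+1\}$. Write $a_i-1=\sum_{r=0}^{n-1}\delta_r(a_i)p^{n-1-r}$ with digits $0\leq\delta_r(a_i)<p$.

\begin{lemma} \label{Ldigit}
Let $h$ be a sequence of integers satisfying \eqref{Eanti}. An element $a\in\{1,\ldots,q\}^N$ lies in $\cI$ and has type $h$ if and only if
\[\sum_i\delta_r(a_i)=ph_r-h_{r+1}\qquad\text{for }0\leq r<n.\]
So the number of elements of type $h$ is $\prod_{r=0}^{n-1}c(ph_r-h_{r+1})$. This number is positive if $h$ is balanced.
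\end{lemma}

\begin{proof}
The integer part of $qa_i/(q+1)$ is $a_i-1$. Hence the $\delta_r(a_i)$ are the first $n$ digits of $a_i/(q+1)$ in base $p$, and the real numbers $h_r(a)$ satisfy the displayed equations and \eqref{Eanti}. The difference $\Delta$ of two solutions has $-\Delta_0=\Delta_n=q\Delta_0$, so it is zero. If $h$ is balanced, then $0\leq ph_r-h_{r+1}\leq N(p-1)$.
\end{proof}

For sequences $h,h'$ satisfying \eqref{Eanti}, define
\[\mu(h',h)=\sum_{r=0}^{n-1}(h'_r-h_r)_+,\]
and abbreviate $\mu(h(b),h(a))$ to $\mu(b,a)$. The function $\mu$ satisfies the triangle inequality. By \eqref{Eanti}, shifting both sequences by one place subtracts $h'_0-h_0$ from it. Since $\mu$ is never negative, repeated shifting gives
\begin{equation} \label{Ewindow}
\mu(h',h)\geq\sum_{r<s}(h'_r-h_r)\qquad\text{for all }s\geq0.
\end{equation}

\section{The cohomology of the Fano variety} \label{Scoh}

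\subsection{A basis for the cohomology of the hypersurface}

Let $H=H^{2d-1}(X)$. The cohomology of $X$ is torsion free and its Hodge spectral sequence degenerates \cite{De}. Let $R=k[x_1,\ldots,x_N]/(x_1^q,\ldots,x_N^q)$ be the Jacobian ring. Since $p\nmid\deg X$, Griffiths' description holds: there are $G$-equivariant isomorphisms
\begin{equation} \label{Egriffiths}
H^{h-1}(X,\Omega^{N-1-h})\simeq R_{h(q+1)-N}\cdot dx_1\wedge\cdots\wedge dx_N,\qquad 1\leq h\leq N-1.
\end{equation}
Indeed, the residue identifies the left side with $H^{h-1}(\PP^{N-1},\Omega^{N-h}(\log X))$. This sheaf is $\bigwedge^{h-1}\mathcal K\otimes\OO(q+1-N)$, where $\mathcal K$ is the kernel of the gradient $\OO(1)^N\to\OO(q+1)$, and the Koszul complex of the gradient computes its cohomology.

Let $T=\mu_{q+1}^N\subset G$ be the diagonal torus. The monomials $x^{a-1}=\prod x_i^{a_i-1}$ with $a\in\cI$ give a basis of the right sides of \eqref{Egriffiths}, on which $T$ acts by the distinct characters $a$. Therefore $H=\bigoplus_{a\in\cI}We_a$, where $e_a$ is an eigenvector of weight $a$.

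By Mazur's theorem \cite[Theorem 8.26]{BO}, the $i$th step of the Hodge filtration is the image of $\{x\in H\mid Fx\in p^iH\}$. Since $F$ is semilinear and commutes with $T$, it follows that
\begin{equation} \label{Efrob}
Fe_a\in p^{N-1-h_0(a)}W^\times e_{pa}.
\end{equation}

\subsection{Restriction to Hermitian curves}

If $L\subset k^N$ is rational and isotropic of dimension $j$, then $Y_L=\{U\in Y\mid U\supset L\}$ is the Fano variety $Y_{q,d-j}$ of $L^\perp/L$. For $j=d-1$ it is a Hermitian curve, which we call $C_L$. By Witt's theorem, $G$ is transitive on the $L$ of each dimension.

Let $\cU\subset\OO_Y^N$ be the tautological bundle and let $\OO(1)=\det\cU^*$. Put $U^\perp=\{x\mid\beta(x,U)=0\}$. Since $q$th powers have derivative zero, the tangent space of $Y$ at $U$ is $\Hom(U,U^\perp/U)$. The quotient $\OO_Y^N/\cU^\perp$ is the pullback of $\cU^*$ by the $q$-power Frobenius. Taking determinants gives
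\begin{equation} \label{Ecot}
\cU^\perp/\cU\simeq\OO(1-q),\qquad \Omega^1_Y\simeq\cU(q-1)\subset\OO(q-1)^N.
\end{equation}

\begin{lemma} \label{Lvanish}
A section of $\OO(q-1)$ on $Y$ which vanishes at every rational point is zero.
\end{lemma}

\begin{proof}
Let $D_d$ be the divisor $\sum Y_\ell$, where $\ell$ runs over the rational isotropic lines. We claim that $\OO(\alpha)(-\gamma D_d)$ has no non-zero section if $\gamma\geq1$ and $\alpha\leq(q-1)\gamma$. For $d=1$ its degree is $(q+1)\alpha-(q^3+1)\gamma<0$.

Let $d\geq2$ and suppose there is such a section. Replace it by the product of its $G$-translates, which multiplies $\alpha$ and $\gamma$ by $|G|$. After increasing $\gamma$, we may then assume that, as a section of $\OO(\alpha)$, it vanishes to order exactly $\gamma$ along every $Y_\ell$. By \eqref{Ecot}, the normal bundle of $Y_\ell$ is $\Hom(\ell,\cU^\perp/\cU)\simeq\OO(1-q)$. A rational isotropic plane containing $\ell$ contains $q^2$ other rational lines, so $(D_d-Y_\ell)|_{Y_\ell}\geq q^2D_{d-1}$. Restriction to $Y_\ell$ therefore gives a non-zero section of
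\[\OO(\alpha+(q-1)\gamma)(-q^2\gamma D_{d-1}).\]
As $\alpha+(q-1)\gamma\leq(q-1)q^2\gamma$, this contradicts the claim for $d-1$. The claim follows.

A section as in the lemma vanishes on $D_d$, by hypothesis if $d=1$ and by induction otherwise. By the claim it is zero.
\end{proof}

\begin{proposition} \label{Psat}
The abelian variety $A=A_{q,d}$ is supersingular. The map $\prod_L\Jac(C_L)\to A$ is surjective on Lie algebras, and the restriction $H^1(Y)\to\bigoplus_LH^1(C_L)$ is injective modulo $p$.
\end{proposition}

\begin{proof}
Let $U$ be a rational point of $Y$. The curves $C_L$ through $U$ correspond to the rational hyperplanes $L\subset U$. Their tangent lines $\Hom(U/L,U^\perp/U)$ span the tangent space. So a regular $1$-form whose pullback to each $C_L$ is zero vanishes at all rational points. It is then zero by \eqref{Ecot} and Lemma \ref{Lvanish}.

By Igusa's theorem, $H^0(A,\Omega^1)\to\bigoplus_LH^0(C_L,\Omega^1)$ is injective. This is the statement on Lie algebras. In particular, $A$ is a quotient of a product of supersingular Jacobians, so it is supersingular and $F$ is nilpotent on $H^1_{\rm dR}(A)$. The kernel of $H^1_{\rm dR}(A)\to\bigoplus_LH^1_{\rm dR}(C_L)$ is stable under $F$ and meets $\ker F=H^0(A,\Omega^1)$ trivially. Hence it is zero.
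\end{proof}

\subsection{The cylinder map}

The universal plane has projections $\pi:\PP(\cU)\to Y$ and $\pi':\PP(\cU)\to X$. Define $\Phi=\pi_*\pi'^*:H\to H^1(Y)$. Here $\pi_*$ is the coefficient of $\xi^{d-1}$ in the projective bundle formula, where $\xi$ is the hyperplane class. The map $\Phi$ is $G$-equivariant. Since $F\xi=p\xi$, it satisfies
\begin{equation} \label{Etwist}
\Phi F=p^{d-1}F\Phi.
\end{equation}
Let $\rho_L:H\to H^1(C_L)$ be $\Phi$ followed by restriction.

\begin{lemma} \label{Lcyl}
There is a choice of $L$ with the following properties.
\begin{enumerate}
\item If the type of $a$ is not balanced, then $\rho_L(e_a)=0$.
\item Each balanced type is the type of some $a$ with $\rho_L(e_a)\notin pH^1(C_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\subset X$ be the Hermitian curve $x_4=\cdots=x_N=0$. Choose $\zeta\neq\zeta'$ with $\zeta^{q+1}=\zeta'^{q+1}=-1$. Define $L$ by $x_1=x_2=x_3=0$ and $x_{2i+1}=\zeta x_{2i}$ for $2\leq i\leq d$, and define $L'$ in the same way from $\zeta'$. The map $x\mapsto L\oplus x$ identifies $C$ with $C_L$, and likewise for $L'$.

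Since $k^N=k^3\oplus L\oplus L'$, the planes $\PP(L\oplus x)$ and $\PP(L'\oplus x')$ meet only if $x=x'$, and then only at $x$. The two families of planes meet transversally there, because $T_xX\simeq T_xC\oplus L\oplus L'$. So the correspondence inducing $\rho_L\circ{}^t\!\rho_{L'}$ is the diagonal of $C$. The transpose ${}^t\!\rho_{L'}$ maps $H^1(C)$ into $H$ by Poincar\'e duality. Hence $\rho_L$ is surjective.

The map $\rho_L$ is equivariant for the subgroup of $T$ given by $t_{2i}=t_{2i+1}$ for $2\leq i\leq d$, which acts on $C$ through $(t_1,t_2,t_3)$. Thus $\rho_L(e_a)=0$ unless $a_{2i}+a_{2i+1}=q+1$ for these $i$. In that case $\rho_L(e_a)$ has weight $a'=(a_1,a_2,a_3)$, and $h_r(a)=d-1+h_r(a')$ with $h_r(a')\in\{1,2\}$. This proves (1). Surjectivity and Lemma \ref{Ldigit} for $d=1$ give (2).
\end{proof}

\section{Matrix coefficients of the unitary group} \label{Slattice}

In this section $n\geq2$. For $g\in G$ write $ge_a=\sum_bg_{ba}e_b$, and let $\lambda(b,a)=\min_{g\in G}v(g_{ba})$. Our goal is the following statement.

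\begin{proposition} \label{Pexp}
Let $a\in\cI$.
\begin{enumerate}
\item For all $b\in\cI$, we have $\lambda(b,a)\geq\mu(b,a)$.
\item If $b$ has the same type as $a$, then $\lambda(b,a)=0$.
\item Suppose the type of $a$ is not balanced. Then $\lambda(b,a)=\mu(b,a)$ for some $b$ whose type is obtained by moving one of $h_0(a),\ldots,h_{n-1}(a)$ one step closer to the set $\{d,d+1\}$.
\end{enumerate}
\end{proposition}

Since $g$ commutes with $F$, equation \eqref{Efrob} gives $v(g_{pb,pa})=v(g_{ba})-(h_0(b)-h_0(a))$. The function $\mu$ changes in the same way, so
\begin{equation} \label{Eshift}
\lambda(pb,pa)-\mu(pb,pa)=\lambda(b,a)-\mu(b,a).
\end{equation}

\subsection{A subgroup of rank one}

Let $G'\simeq{\rm U}_2(q)$ be the subgroup of $G$ acting only on $x_1,x_2$. After an $\FF_{q^2}$-linear change of these two coordinates, $x_1^{q+1}+x_2^{q+1}$ is a scalar multiple of $y_1y_2^q-y_1^qy_2$. Then $G'$ contains ${\rm SL}_2(\FF_q)$ and is generated by the substitutions
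\[\tau_t:(y_1,y_2)\mapsto(ty_1,t^{-q}y_2),\qquad z_u:(y_1,y_2)\mapsto(y_1,y_2+uy_1),\qquad w:(y_1,y_2)\mapsto(y_2,-y_1),\]
where $t\in\FF_{q^2}^\times$ and $u\in\FF_q$.

\begin{lemma} \label{Lgen}
The group $G$ is generated by $G'$ and the permutation matrices.
\end{lemma}

\begin{proof}
We prove this for every number $N\geq2$ of variables. By induction, it is enough to move any $x\in\FF_{q^2}^N$ with $\beta(x,x)=1$ to a standard basis vector. If two non-zero coordinates satisfy $x_i^{q+1}+x_j^{q+1}\neq0$, then a conjugate of $G'$ by a permutation makes one of them zero. Suppose there is no such pair and that $x$ has more than one non-zero coordinate. Then it has at least three, say $x_1,x_2,x_3$. Since $q>2$, an element of $G'$ multiplies the isotropic vector $(x_1,x_2)$ by a scalar $t$ with $t^{q+1}\neq1$. After this, $x_1,x_3$ is such a pair. So we can reduce to one non-zero coordinate, which can be rescaled to $1$.
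\end{proof}

\subsection{The lower bound} \label{Slower}

\begin{proof}[Proof of Proposition \ref{Pexp}(1)]
The matrices satisfying $v(g_{ba})\geq\mu(b,a)$ form a ring, by the triangle inequality. Permutation matrices preserve types, so they lie in this ring. By Lemma \ref{Lgen}, it remains to treat $G'$.

Fix $a_3,\ldots,a_N$, and let $H'\subset H$ be the span of the $e_a$ with these last coordinates. It is stable under $G'$. If $q+1$ divides $a_3+\cdots+a_N$, then all these $a$ have the same type and there is nothing to prove. Assume it does not.

{\it Step 1: a second basis of $H'$.}
Apply \eqref{Egriffiths} in the coordinates $y_1,y_2,x_3,\ldots,x_N$. The monomials belonging to $H'$ are $y_1^{b_1-1}y_2^{b_2-1}\prod_{i\geq3}x_i^{a_i-1}$, where $1\leq b_1,b_2\leq q$ and $h=(b_1+b_2+\sum_{i\geq3}a_i)/(q+1)$ is an integer. On the corresponding class, $\tau_t$ acts by $t^j$, where
\[j\equiv b_1-qb_2\equiv(b_1-1)+q(q-b_2)\pmod{q^2-1}.\]
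These weights are not divisible by $q+1$, and they are distinct. So $H'$ has a basis of eigenvectors $e'_j$. Put $\eta=j/(q^2-1)$. The base $q$ digits of $j$ show that $\fr{q\eta}-\fr{\eta}=(b_1+b_2)/(q+1)-1$. Thus $h=h_0(j)$, where
\begin{equation} \label{Etypej}
h_r(j)=1+\fr{p^rq\eta}-\fr{p^r\eta}+\sum_{i\geq3}\fr{\frac{p^ra_i}{q+1}}.
\end{equation}
This sequence satisfies \eqref{Eanti}, and we call it the type of $e'_j$. Frobenius multiplies $(j,a_3,\ldots,a_N)$ by $p$, and the analogue of \eqref{Efrob} holds.

Consequently, if $x$ is a vector of type $h$ in either basis, then $F^sx$ is exactly divisible in $H$ by $p^{\sum_{r<s}(N-1-h_r)}$. So the type of $x$ is determined by its position relative to the $G'$-stable lattices
\[H'_s=F^{-s}H\cap(H'\otimes K),\qquad s\geq0.\]
Let $\Lambda$ be the ring of endomorphisms of $H'$ whose coefficient from $e'_j$ to $e'_{j'}$ has valuation at least $\mu(h(j'),h(j))$ for all $j,j'$. By \eqref{Ewindow}, it preserves every $H'_s$.

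{\it Step 2: $G'$ acts through $\Lambda$.}
This is clear for $\tau_t$. The element $w$ permutes the lines $We'_j$ and preserves the lattices $H'_s$, so it preserves types and lies in $\Lambda$. For the group $E=\{z_u\}$, consider
\[\theta_r=\sum_{u\in\FF_q^\times}[u]^{-p^r}(z_u-1)\in W[E],\qquad 0\leq r<n.\]
If $I$ is the augmentation ideal of $k[E]$, these elements give a basis of $I/I^2\simeq k\otimes_{\FF_p}\FF_q$. As $I$ is nilpotent, they generate the $W$-algebra $W[E]$. Moreover $F^r\theta_0=\theta_rF^r$. By the computation that gave \eqref{Eshift}, it suffices to show that $\theta_0\in\Lambda$ for every $H'$.

We have $\tau_t\theta_0\tau_t^{-1}=[t]^{q+1}\theta_0$. So $\theta_0e'_j=\gamma e'_{j'}$ for some $\gamma\in W$, where $j'=j+q+1$. Put $\Delta_r=h_r(j')-h_r(j)$. Since $\theta_0$ preserves $H'_0$ and $H'_n$,
\begin{equation} \label{Egamma}
v(\gamma)\geq(\Delta_0+\cdots+\Delta_{n-1})_+.
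\end{equation}
Passing from $j$ to $j'$ adds $1/(q-1)$ to both $\eta$ and $q\eta$, modulo $1$. For $x\in\{\eta,q\eta\}$ and $0\leq r<n$, the number $p^rx$ is not an integer, and
\[\fr{p^rx+\frac{p^r}{q-1}}=\fr{p^rx}+\frac{p^r}{q-1}-\kappa_r(x),\qquad
\kappa_r(x)=\begin{cases}1&\text{if }\fr{-p^rx}\leq p^r/(q-1),\\0&\text{otherwise.}\end{cases}\]
By \eqref{Etypej}, $\Delta_r=\kappa_r(\eta)-\kappa_r(q\eta)$. Since $\fr{py}\leq p\fr{y}$ for all $y$, both sequences $\kappa_r$ are non-decreasing in $r$. They take only the values $0$ and $1$, so their difference does not change sign. Hence the right side of \eqref{Egamma} equals $\mu(h(j'),h(j))$, as required.

{\it Step 3: return to the first basis.}
The projections of $H'$ onto the lines $We_a$ come from $W[T\cap G']$, so they lie in $\Lambda$. The projections onto the lines $We'_j$ also lie in $\Lambda$. In a finite $W$-algebra, any two complete sets of orthogonal primitive idempotents are conjugate. So some $x\in\Lambda^\times$ carries the second set of lines to the first. It preserves types, because it preserves the lattices $H'_s$. As $x\Lambda x^{-1}=\Lambda$, the ring $\Lambda$ is given in the basis $e_a$ by the inequalities $v(g_{ba})\geq\mu(b,a)$.
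\end{proof}

\subsection{The cases of equality}

\begin{lemma} \label{Lsub}
Every $G$-submodule of a homogeneous piece of $R$ is stable under ${\rm GL}_N(k)$.
\end{lemma}

\begin{proof}
The action of $T$ splits the submodule according to the monomials in $x_3,\ldots,x_N$. So it is enough to show that a $G'$-submodule of a homogeneous piece of $k[y_1,y_2]/(y_1^q,y_2^q)$ is stable under ${\rm GL}_2(k)$. In degree $q-1$, this piece is the Steinberg module of ${\rm SL}_2(\FF_q)$, which is simple. In any other degree $e$, its monomials are $y_1^{e-i}y_2^i$ for at most $q-1$ consecutive values of $i$. Their weights $e-(q+1)i$ under $\tau_t$ are distinct modulo $q^2-1$. Thus the submodule is spanned by monomials. It is therefore stable under all diagonal matrices, and these generate ${\rm GL}_2(k)$ together with ${\rm SL}_2(\FF_q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pexp}(2) and (3)]
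Let $S\subset R$ be the $G$-submodule generated by $x^{a-1}$. By \eqref{Egriffiths}, if $x^{b-1}\in S$, then $\lambda(b,a)=0$. Suppose that $x^{b-1}\in S$, that $\delta_r(b_j)\neq0$, and that $b_i+p^{n-1-r}\leq q$ for some $i\neq j$. Substitute $x_j\mapsto x_j+x_i$. By Lemma \ref{Lsub} and Lucas' theorem, $S$ contains the monomial obtained by transferring $p^{n-1-r}$ from $b_j$ to $b_i$.

Transfers without a carry connect any two digit arrays with the same sums $\sum_i\delta_r(b_i)$. By Lemma \ref{Ldigit}, this proves (2).

For (3), by \eqref{Eanti} and \eqref{Eshift} we may replace $a$ by any $p^ra$. So assume that $h_1$ is the largest term of its type. Then $d+2\leq h_1\leq N-1$, and
\[ph_1-h_2\geq(p-1)h_1\geq p,\qquad ph_0-h_1\leq(p-1)h_1<N(p-1).\]
By Lemma \ref{Ldigit}, some $a'$ of the same type has $\delta_1(a'_1)=p-1$, $\delta_1(a'_2)\geq1$ and $\delta_0(a'_1)\leq p-2$. Let $b$ be obtained by transferring $p^{n-2}$ from $a'_2$ to $a'_1$. The digit sum in position $1$ drops by $p$ and the one in position $0$ grows by $1$. So $h_1$ drops by $1$, and the other terms among $h_0,\ldots,h_{n-1}$ are unchanged. Since $x^{b-1}\in S$, we have $\lambda(b,a)=0=\mu(b,a)$.
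\end{proof}

\section{The Dieudonn\'e modules of the Albanese varieties} \label{Smain}

\subsection{The lattice $H^1(Y)$}

For $a\in\cI$, let $\phi(a)=\sum_{r=0}^{n-1}(d-h_r(a))_+$.

\begin{theorem} \label{Tlattice}
If $n\geq2$, then the elements $p^{-\phi(a)}\Phi(e_a)$, for $a\in\cI$, form a $W$-basis of $H^1(Y)$.
\end{theorem}

\begin{proof}
The kernel of $\Phi\otimes K$ is $G$-stable, so it is spanned by some of the $e_a$. If it contains $e_a$, then it contains every $e_b$ with $\lambda(b,a)<\infty$. By Proposition \ref{Pexp}(2) and (3), a non-zero kernel would contain all the $e_b$ of some balanced type. This contradicts Lemma \ref{Lcyl}(2). By \eqref{Ebetti}, $\Phi\otimes K$ is thus an isomorphism. Use it to regard $H^1(Y)$ as a $G$-stable lattice containing $H$. Then
\[H^1(Y)=\bigoplus_ap^{-\psi(a)}We_a,\qquad\psi(a)\geq0,\qquad\psi(a)-\psi(b)\leq\lambda(b,a).\]

By Proposition \ref{Pexp}(2), $\psi(a)$ depends only on the type of $a$. By Lemma \ref{Lcyl}(2), it vanishes on balanced types, as does $\phi$. For $a$ and $b$ as in Proposition \ref{Pexp}(3), we have $\lambda(b,a)=\mu(b,a)=\phi(a)-\phi(b)$. Induction on the distance to the balanced types now gives $\psi\leq\phi$.

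Conversely, let $M=\bigoplus_ap^{-\phi(a)}We_a$. Since $\phi(a)-\phi(b)\leq\mu(b,a)$ for all $a$ and $b$, Proposition \ref{Pexp}(1) shows that $M$ is $G$-stable. Lemma \ref{Lcyl}(1) gives $\rho_L(M)=\rho_L(H)\subset H^1(C_L)$ for one $L$. By transitivity of $G$, the inclusion holds for every $L$. Proposition \ref{Psat} then implies that $M\subset H^1(Y)$, so $\phi\leq\psi$.
\end{proof}

\begin{remark} \label{Rhull}
By \eqref{Efrob} and \eqref{Etwist}, $F\Phi(e_a)$ is a unit times $p^{d+1-h_0(a)}\Phi(e_{pa})$. Let $d=2$, $n=3$ and $p\geq5$, and take $a$ of type $(4,1,4,1,\ldots)$. The vectors $\Phi(e_{p^ra})$ for $r$ even and $p^{-1}\Phi(e_{p^ra})$ for $r$ odd already span a module stable under $F$ and $V$. However $\phi(a)=1$ and $\phi(pa)=2$. So $H^1(Y)$ is strictly larger than the Dieudonn\'e module generated by $\Phi(H)$.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Tmain}]
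Let $t_r\in\{1,\ldots,2^n\}$ represent $t/2^r$. Then $2t_{r+1}=t_r+(2^n+1)\epsilon_r(t)$ and $t_{r+n}=2^n+1-t_r$. It follows that
\[\epsilon_{r+n}(t)=1-\epsilon_r(t),\qquad t_0=2^n-\sum_{r=0}^{n-1}2^r\epsilon_r(t).\]
Hence $t\mapsto(\epsilon_0(t),\ldots,\epsilon_{n-1}(t))$ is a bijection from $\ZZ/(2^n+1)-\{0\}$ to $\{0,1\}^n$. Let $\cI_t$ be the set of $a\in\cI$ such that, for all $r$, we have $h_r(a)\leq d$ exactly when $\epsilon_r(t)=1$. These sets partition $\cI$, and $p\cI_t=\cI_{t/2}$.

We count $\cI_t$. The type of one of its elements is determined by the numbers $i_r=\min(h_r,N-h_r)\in\{1,\ldots,d\}$, which satisfy $i_n=i_0$. Because $c(j)=c(N(p-1)-j)$, the number $c(ph_r-h_{r+1})$ is the $(i_r,i_{r+1})$ entry of $P_{|\epsilon_r-\epsilon_{r+1}|}$. By Lemma \ref{Ldigit}, $|\cI_t|=m_d(\sigma)$ for $t\in\sigma$. The balanced type $i_r=d$ shows that this number is positive.

Suppose $n=1$. Then $F^2H^1(C_L)=pH^1(C_L)$ by \eqref{Efrob} for $d=1$. By Proposition \ref{Psat}, $F^2H^1(Y)=pH^1(Y)$. Thus $A_{p,d}$ is superspecial, of dimension $|\cI|/2=m_d(\sigma)$ for the unique orbit $\sigma=\{1,2\}$. This is the assertion.

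Suppose $n\geq2$. By \eqref{Eanti}, $\phi(pa)-\phi(a)=(h_0-d-1)_+-(d-h_0)_+$, where $h_0=h_0(a)$. So $F$ takes the basis vector of index $a$ in Theorem \ref{Tlattice} to a multiple of the one of index $pa$, with a coefficient of valuation
\[d+1-h_0+(h_0-d-1)_+-(d-h_0)_+=\begin{cases}1&\text{if }h_0\leq d,\\0&\text{if }h_0\geq d+1.\end{cases}\]
Let $B_t$ be the span of the basis vectors indexed by $\cI_t$. We have shown that $FB_t=p^{\epsilon_0(t)}B_{t/2}$.

Fix $t\in\sigma$. Since $\sigma=-\sigma$, exactly half of its elements have $\epsilon_0=1$. Therefore $p^{-|\sigma|/2}F^{|\sigma|}$ is a semilinear bijection of $B_t$. As $k$ is algebraically closed, $B_t$ has a basis of fixed vectors. Transporting this basis around the orbit by the maps $p^{-\epsilon_0}F$ gives $\bigoplus_{t\in\sigma}B_t\simeq M(\sigma)^{m_d(\sigma)}$.
\end{proof}

The group scheme $A_{q,d}[p]$ is self-dual, because each $\DD(\sigma)$ is. So it has an Ekedahl-Oort type $[\nu_1,\ldots,\nu_g]$, where $g=\dim A_{q,d}$. Here $\nu_i$ is the dimension of the image under $V$ of the $i$th step of a complete flag stable under $V$ and $F^{-1}$, and $\nu_0=0$.

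\begin{corollary} \label{Ceo}
List the $2^{n-1}$ elements $t$ with $\epsilon_0(t)=1$ in decreasing lexicographic order of $(\epsilon_0(t),\ldots,\epsilon_{n-1}(t))$. Divide $\{1,\ldots,g\}$ into consecutive intervals whose lengths are the corresponding numbers $m_d(\sigma)$. Then $\nu_i-\nu_{i-1}$ is $0$ on the odd-numbered intervals and $1$ on the even-numbered ones.
\end{corollary}

\begin{proof}
Label the blocks $B_t/pB_t$ by their words in $\{0,1\}^n$. For $u\in\{0,1\}^{n-1}$, the operator $V$ maps the block $(u,0)$ bijectively to $(1,u)$ and kills $(u,1)$. The operator $F$ maps $(0,u)$ bijectively to $(u,1)$ and kills $(1,u)$. Order the blocks by decreasing words, and order the basis of each block by numbering the copies of $\DD(\sigma)$. The resulting flag is stable under $V$ and $F^{-1}$, and it gives the stated values.
\end{proof}

\subsection{Arbitrary Deligne-Lusztig varieties}

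Let $\bG$ be a connected reductive group over $\FF_{q_0}$ with Frobenius $\Fr$, and let $\bw=(s_1,\ldots,s_l)$ be any sequence of simple reflections. Let $Z(\bw)$ be the variety of sequences of Borel subgroups $(\mathbf B_0,\ldots,\mathbf B_l)$ such that $\mathbf B_l=\Fr\mathbf B_0$ and each pair $\mathbf B_{i-1},\mathbf B_i$ is equal or in relative position $s_i$. Let $Z^\circ(\bw)$ be the open subset where consecutive terms differ. For a reduced word, this is the Deligne-Lusztig variety of $s_1\cdots s_l$.

We recall some standard facts from \cite[Section 9]{DL} and \cite[Section 2.3]{DMR}. The variety $Z(\bw)$ is smooth and projective of dimension $l$. Its boundary is the union of the $Z(\bw')$, where $\bw'$ omits one letter. Each connected component is the analogous variety for the Levi subgroup generated by the $\Fr$-orbits of the letters. Finally, $Z(\bw)$ depends only on the adjoint group, and is a product over its $\FF_{q_0}$-simple factors.

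So we may assume that $\bG$ is adjoint and $\FF_{q_0}$-simple, and that $\bw$ meets every $\Fr$-orbit of simple reflections. Then $Z(\bw)$ is connected. Let $f$ be the number of simple factors of $\bG$ over $k$, and let $q=q_0^f$.

Call a simple reflection a {\it middle} reflection if its $\Fr$-orbit contains two adjacent nodes of the Dynkin diagram. These exist exactly when $\bG$ is the restriction of scalars of ${\rm PU}_{2d+1}$ from $\FF_q$, for some $d$. They are then the two middle nodes of each factor, which are exchanged by $\Fr^f$. Extend the sequences by $s_{i+l}=\Fr(s_i)$ and $\mathbf B_{i+l}=\Fr(\mathbf B_i)$.

\begin{definition}
The sequence $\bw$ is {\it one-sided} if, for some $i$, the reflection $s_i$ is a middle reflection and $s_j\neq\Fr^f(s_i)$ for all $j$ with $i<j<i+fl$.
\end{definition}

When $f=1$, this says that the middle letters of $\bw$, in order, form a non-empty word $s\cdots s\,s'\cdots s'$, where $s$ and $s'$ are the two middle reflections and either run may be empty. The next result implies Theorem \ref{Tall}.

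\begin{theorem} \label{Tdl}
If $\bw$ is one-sided, there is an isogeny $\Alb Z(\bw)\to A_{q,d}$ of degree prime to $p$. Otherwise $\Alb Z(\bw)=0$.
\end{theorem}

\begin{proof}
{\it Step 1: the Jacobians of the components of the curves $Z(s_i)$ generate $\Alb Z(\bw)$.}
We use the argument of Haastert \cite{Ha}. On $Z^\circ(\bw)$, the line bundle attached to a weight $\chi$ and to $\mathbf B_{i-1}$ is isomorphic to the one attached to $s_i\chi$ and to $\mathbf B_i$. Since $s_1\cdots s_l\Fr-1$ is invertible on rational weights, all these bundles are torsion. Some tensor product of them is ample, so $Z^\circ(\bw)$ contains no complete curve.

Consider a morphism from a component of $Z(\bw)$ to an abelian variety, with $l\geq2$, which contracts each boundary component. If it were not constant, then a general hyperplane section would pull back to a non-empty complete divisor missing the boundary. This is impossible. The same argument applies to all subwords. By induction, a morphism to an abelian variety which contracts all components of all $Z(s_i)$ is constant. This proves Step 1.

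The components of $Z(s_i)$ are Hermitian curves if $s_i$ is a middle reflection, and projective lines otherwise. So we may assume that $\bG$ has middle reflections.

{\it Step 2: $\dim\Alb Z(\bw)\leq\dim A_{q,d}$, and $\Alb Z(\bw)=0$ unless $\bw$ is one-sided.}
A bijective morphism of smooth projective varieties preserves $b_1$. Projecting $\mathbf B_0,\ldots,\mathbf B_{fl}$ to one simple factor gives such a morphism onto a variety of the same kind for ${\rm PU}_{2d+1}$ over $\FF_q$. The shift $(\mathbf B_0,\ldots,\mathbf B_l)\mapsto(\mathbf B_1,\ldots,\mathbf B_{l+1})$ is another. Neither operation affects whether the word is one-sided. So assume $f=1$.

If $\bw$ is not one-sided, then every middle letter belongs to a subword $(s,s',s)$ or $(s',s,s')$. The components of the corresponding subvariety are birational to the flag variety of ${\rm GL}_3$. They are contracted in the Albanese variety, which is therefore zero by Step 1.

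If $\bw$ is one-sided, then after shifting only one middle reflection $s$ occurs. Two occurrences of $s$ give two sections of the $\PP^1$-bundle $Z(s,s)\to Z(s)$, so they generate the same abelian subvariety. Choose a subword $\mathbf c$ with exactly one letter in each $\Fr$-orbit. It has length $d$, and $\Alb Z(\mathbf c)\to\Alb Z(\bw)$ is surjective by Step 1.

Regard Borel subgroups as flags $U_1\subset\cdots\subset U_{2d}$ in $k^N$. Then $\Fr$ replaces each $U_j$ by $U_{N-j}^\perp$. Using the graph automorphism, we may assume that $s$ is the reflection which moves $U_d$. Then $U_{d+1}(\mathbf B_0)=U_d(\mathbf B_0)^\perp$, so $U_d(\mathbf B_0)$ defines a morphism $Z(\mathbf c)\to Y$.

This morphism is injective on $Z^\circ(\mathbf c)$. Indeed, along the sequence $(\mathbf B_i)_{i\in\ZZ}$, the subspace $U_j$ changes exactly once in every $2d$ steps, and each change applies $\Fr^2$. At that moment, $U_{j-1}$ is the intersection of the old and the new $U_j$. So $U_d(\mathbf B_0)$ determines all $U_j(\mathbf B_i)$ with $j\leq d$, and applying $\Fr$ gives the rest. Thus $Z(\mathbf c)\to Y$ induces a purely inseparable extension of function fields, and hence an isogeny of Albanese varieties. This proves Step 2.

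{\it Step 3: the isogeny.}
Return to general $f$ and the original one-sided word. Choose $i$ as in the definition, with $1\leq i\leq l$. Work in the simple factor containing $s_i$, and assume as above that $s_i$ moves $U_d$. The subspace $U_{d+1}$ does not change between $\mathbf B_{i-1}$ and $\mathbf B_{i-1+fl}=\Fr^f\mathbf B_{i-1}$. Hence $U_d(\mathbf B_{i-1})$ is isotropic, and it defines a morphism $Z(\bw)\to Y$.

A component of $Z(s_i)$ is obtained by fixing a rational isotropic flag $U_1\subset\cdots\subset U_{d-1}=L$ and letting $U_d$ vary. It maps isomorphically onto $C_L$. So $\prod_L\Jac(C_L)\to A_{q,d}$ factors through $\Alb Z(\bw)$. By Proposition \ref{Psat}, the map $\Alb Z(\bw)\to A_{q,d}$ is surjective on Lie algebras. By Step 2, it is an \'etale isogeny. Its source is supersingular, so its degree is prime to $p$.
\end{proof}

\section{Applications} \label{Sapp}

\subsection{The Cartier operator and the $a$-number}

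\begin{application}
For $0\leq i\leq n$, the $i$th power of the Cartier operator on $H^0(A_{q,d},\Omega^1)$ has rank
\[\tfrac12\tr\Big(P_0^i\big((P_0+P_1)^{n-i}-(P_0-P_1)^{n-i}\big)\Big).\]
The $a$-number of $A_{q,d}$ is
\[\tfrac12\tr\Big(P_1\big((P_0+P_1)^{n-1}+(P_0-P_1)^{n-1}\big)\Big).\]
\end{application}

\begin{proof}
The rank is the dimension of $V^{i+1}H^1_{\rm dR}(A_{q,d})$. By the proof of Corollary \ref{Ceo}, this space is the sum of the blocks with $\epsilon_0=\cdots=\epsilon_i=1$. Since $\epsilon_n=1-\epsilon_0$, these blocks correspond to the products of $n$ matrices which begin with $P_0^i$ and have an odd number of factors $P_1$. This gives the first formula. The $a$-number is the difference between its values at $i=0$ and $i=1$.
\end{proof}

For $d=1$, these expressions become $p^n(p+1)^i(p^{n-i}-1)/2^{i+1}$ and $p^n(p^{n-1}+1)(p-1)/4$, in agreement with \cite[Section 3.2]{PW}.

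\subsection{Decomposition up to isomorphism}

The module $M(\sigma)$ has slope $1/2$, so it is the Dieudonn\'e module of some supersingular abelian variety $A_\sigma$ of dimension $|\sigma|/2$. This variety is indecomposable, because $\DD(\sigma)$ is.

\begin{application}
There is an isomorphism $A_{q,d}\simeq\prod_\sigma A_\sigma^{m_d(\sigma)}$ of unpolarized abelian varieties. The largest number of elliptic curves which split off from $A_{q,d}$ as direct factors is $0$ if $n$ is even and $\tr(P_1^n)$ if $n$ is odd.
\end{application}

\begin{proof}
Let $A=A_{q,d}$. If $\dim A=1$, then $q=2$, and there is only one supersingular elliptic curve in characteristic $2$. Suppose $\dim A\geq2$. We use the strong approximation argument of Yu \cite{Yu}. The abelian varieties with $p$-divisible group isomorphic to that of $A$ are classified by the locally principal ideal classes of $\End(A)$. This is an order in a matrix algebra of size $\dim A$ over a quaternion algebra. By strong approximation, the reduced norm identifies these classes with $\ZZ_p^\times/{\rm Nrd}(\End(A[p^\infty])^\times)$. The ring $W(\FF_{p^{|\sigma|}})$ acts diagonally on $M(\sigma)$, and its units have all of $\ZZ_p^\times$ as their norms. So there is only one class, and the isomorphism follows from Theorem \ref{Tmain}.

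By the Krull-Schmidt theorem for $A[p]$, the largest number of elliptic factors is then the multiplicity of the orbit of length $2$. This orbit exists exactly when $3$ divides $2^n+1$, that is, when $n$ is odd. Its sequence $\epsilon_r$ alternates, so its multiplicity is $\tr(P_1^n)$.
\end{proof}

For $d=1$, Pries and Weir proved that this number is an upper bound and announced that it is attained \cite[Section 6.1]{PW}.

\begin{thebibliography}{MPW}

\bibitem[BS]{BS} M. Bardoe and P. Sin, {\it The permutation modules for ${\rm GL}(n+1,\FF_q)$ acting on $\PP^n(\FF_q)$ and $\FF_q^{n+1}$}, J. London Math. Soc. 61 (2000).

\bibitem[BO]{BO} P. Berthelot and A. Ogus, {\it Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[Ch]{Ch} R. Cheng, {\it $q$-bic hypersurfaces and their Fano schemes}, arXiv:2307.06160.

\bibitem[De]{De} P. Deligne, {\it Cohomologie des intersections compl\`etes}, SGA 7 II, Expos\'e XI, Lecture Notes in Math. 340, 1973.

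\bibitem[DL]{DL} P. Deligne and G. Lusztig, {\it Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem[DMR]{DMR} F. Digne, J. Michel and R. Rouquier, {\it Cohomologie des vari\'et\'es de Deligne-Lusztig}, Adv. Math. 209 (2007).

\bibitem[Du95]{Du95} N. Dummigan, {\it The determinants of certain Mordell-Weil lattices}, Amer. J. Math. 117 (1995).

\bibitem[Du99]{Du99} N. Dummigan, {\it Complete $p$-descent for Jacobians of Hermitian curves}, Compositio Math. 119 (1999).

\bibitem[Ha]{Ha} B. Haastert, {\it Die Quasiaffinit\"at der Deligne-Lusztig-Variet\"aten}, J. Algebra 102 (1986).

\bibitem[HJ]{HJ} B. Haastert and J. C. Jantzen, {\it Filtrations of the discrete series of ${\rm SL}_2(q)$ via crystalline cohomology}, J. Algebra 132 (1990).

\bibitem[Ig]{Ig} J. Igusa, {\it A fundamental inequality in the theory of Picard varieties}, Proc. Nat. Acad. Sci. USA 41 (1955).

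\bibitem[Il]{Il} L. Illusie, {\it Complexe de de Rham-Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem[Lu]{Lu} G. Lusztig, {\it Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976).

\bibitem[MPW]{MPW} B. Malmskog, R. Pries and C. Weir, {\it The de Rham cohomology of the Suzuki curves}, arXiv:1710.08544.

\bibitem[Mu]{Mu} J. Muller, {\it Cohomology of the Bruhat-Tits strata in the unramified unitary Rapoport-Zink space of signature $(1,n-1)$}, Nagoya Math. J. 250 (2023).

\bibitem[Pl]{Pl} W. Plesken, {\it Group rings of finite groups over $p$-adic integers}, Lecture Notes in Math. 1026, 1983.

\bibitem[PU]{PU} R. Pries and D. Ulmer, {\it On $BT_1$ group schemes and Fermat Jacobians}, arXiv:2010.15160.

\bibitem[PW]{PW} R. Pries and C. Weir, {\it The Ekedahl-Oort type of Jacobians of Hermitian curves}, Asian J. Math. 19 (2015); arXiv:1302.6261.

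\bibitem[Ra]{Ra} M. Raynaud, {\it Sch\'emas en groupes de type $(p,\ldots,p)$}, Bull. Soc. Math. France 102 (1974).

\bibitem[Sc]{Sc} D. Schmidt, {\it Ekedahl-Oort types and Newton polygons of abelian covers of $\mathbf P^1$ branched at three points}, arXiv:2602.07693.

\bibitem[VW]{VW} I. Vollaard and T. Wedhorn, {\it The supersingular locus of the Shimura variety of ${\rm GU}(1,n-1)$ II}, Invent. Math. 184 (2011).

\bibitem[Yu]{Yu} C.-F. Yu, {\it On finiteness of endomorphism rings of abelian varieties}, Math. Res. Lett. 17 (2010).

\end{thebibliography}

\end{document}
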